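\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Pbar}{\overline{P}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Sums of sets are Markov]{Every sum of sets without lakes is the smash sum of a Markov semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider an operation on the subsets of a measure space that is associative, contains both summands, and conserves measure. We prove that, in any proper region of finite measure, it solves the obstacle problem of a linear Markov semigroup, unless the region contains an explicit obstruction that we call a lake. No symmetry or topology is assumed. Our method also answers a question of Cairns: on a Riemannian manifold, the only sum of open sets that is local and approximately symmetric at small scales is the Laplace--Beltrami smash sum.
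\end{abstract}
\maketitle
\tableofcontents

\section{Sums of sets and Markov processes}

\subsection{Sums of sets}

Let $(X,\lambda)$ be a nonzero $\sigma$-finite measure space. Sets and functions are measurable, and we identify them when they agree almost everywhere. Call a set $A$ \emph{small} if $\lambda(A)<\lambda(X)$. When $X$ has infinite measure, this just says that $A$ has finite measure.

A \emph{sum of sets} assigns a set $A\oplus B$ to each pair with $\lambda(A)+\lambda(B)<\lambda(X)$, subject to three requirements.
\begin{itemize}
\item Containment. $A\cup B\subseteq A\oplus B$.
\item Conservation of measure. $\lambda(A\oplus B)=\lambda(A)+\lambda(B)$.
\item Associativity. $(A\oplus B)\oplus C=A\oplus(B\oplus C)$ whenever the two sides are defined.
\end{itemize}

The model is the smash sum in $\mathbb R^d$, where the overlap of $A$ and $B$ spreads out by Brownian motion until the density is one. Cairns \cite{cairns} proved that it is the only sum of bounded open sets that is also monotone, commutative, and invariant under translations and the isometries of the cube. Without the symmetry there are many other sums, because Brownian motion can be replaced by another diffusion. We will show that the choice of a Markov evolution is essentially the only freedom there is.

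Here is what that means. A \emph{sub-Markov semigroup} on a set $\Omega$ is a strongly continuous semigroup $(T_\tau)_{\tau\ge0}$ of positive linear contractions of $L^1(\Omega)$. It is \emph{transient} if its Green operator
\[
Gw=\int_0^\infty T_\tau w\,d\tau
\]
is finite almost everywhere for every nonnegative $w\in L^1(\Omega)$. We say that a transient sub-Markov semigroup \emph{represents} $\oplus$ on $\Omega$ if, whenever $A$, $B$ and $A\oplus B$ lie in $\Omega$,
\begin{equation}\label{represent}
G\1_{A\oplus B}\le G\1_A+G\1_B,\qquad\text{with equality outside }A\oplus B.
\end{equation}
If we write $u$ for the difference of the two sides and $L=-G^{-1}$, this is the obstacle problem
\[
u\ge0,\qquad \1_A+\1_B+Lu=\1_{A\oplus B},\qquad u=0\text{ outside }A\oplus B.
\]
The function $u$ is the \emph{odometer}. Condition \eqref{represent} determines $A\oplus B$, as we check in Lemma~\ref{easy}.

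There is one obstruction. A \emph{lake} is a small set $D$ of positive measure with a partition $A_1,\dots,A_n$, where $n\ge2$, such that the sum of $n$ copies of $A_i$ is $D$ for every $i$. Whichever of these parts we pour into, the lake fills before anything spills. For an example, take $X=\{1,2,3,\dots\}$ with counting measure. If there are at least two particles on $\{1,2\}$, fill both sites and send the others to $3$. From $3$ onward, let surplus particles move right to the first free site. This defines a sum, and $\{1,2\}$ is a lake.

We prove three things.
\begin{itemize}
\item \emph{A sum is represented on a small set $\Omega$ if and only if $\Omega$ contains no lake.} This is the main theorem, Theorem~\ref{main}.
\item Every sum, with or without lakes, is the unique quadrature domain for a cone of superharmonic functions. This is Theorem~\ref{quadrature}.
\item On a Riemannian manifold of dimension $d$, a sum of open sets that is local, and symmetric up to measure $o(r^{d+1})$ at scale $r$, is the Laplace--Beltrami smash sum. This is Theorem~\ref{manifold}, and it answers the last question in \cite{cairns}. The error cannot be relaxed to $O(r^{d+1})$.
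\end{itemize}

\subsection{Particle models and earlier work}

Diaconis and Fulton \cite{df} built a random sum of finite sets from a Markov chain. One puts a particle on each point of $A$ and each point of $B$, and lets the surplus particles walk until they find empty sites. They proved that the law of the result does not depend on the order of the walks, so the sum is associative. For simple random walk on $\mathbb Z^d$, Levine and Peres \cite{lp} showed that the scaling limit is given by an obstacle problem. The same operation appears in the theory of quadrature domains and Hele-Shaw flow under the name of partial balayage \cite{sakai,gs}, and Gustafsson and Roos \cite{gr} developed it on Riemannian manifolds.

All of this work starts from a linear operator and obtains associativity. We go in the other direction. The earlier converses that we know of rely on symmetry. One is Cairns's theorem. Another is Nadeau's classification of the abelian parking procedures on $\mathbb Z$ that are local and memoryless \cite[Proposition~4.7]{nadeau}. In those settings the candidate process is known in advance, and the sum can be compared with it. Here there is no candidate. It is not even clear what linearity should mean, since a sum of sets cannot be applied to half of an indicator function.

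The linear structure comes from Lemma~\ref{exchange}, in which two collections of piles are toppled together for as long as they have surplus in the same place. That lemma gives a least action principle, analogous to the one for abelian networks \cite{bl}. It also shows that the superharmonic functions of a sum have the decomposition property on which Mokobodzki's cones of potentials \cite{moko} and the $H$-cones of Boboc, Bucur and Cornea \cite{bbc} are based.

Passing from such a cone to a semigroup is a classical theme, going back to Meyer's work on Brelot spaces \cite{meyer63}. Our functions are only defined almost everywhere, on a space with no topology, so we give a direct construction in Section~\ref{construction}. We point out the classical ingredients where they occur.

\subsection{Weights}

A \emph{weight} is a bounded function $f:X\to\{0,1,2,\dots\}$ with $\int f<\lambda(X)$. We think of it as a pile of particles.

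\begin{lemma}\label{weights}
If $f=\1_{A_1}+\dots+\1_{A_n}$ is a weight, then the set
\[
[f]:=A_1\oplus\dots\oplus A_n
\]
depends only on $f$. It contains $\{f>0\}$ and has measure $\int f$. Moreover, $[f+g]=[f]\oplus[g]$ when $f+g$ is a weight, $[f]\subseteq[g]$ when $f\le g$, and
\begin{equation}\label{lipschitz}
\lambda([f]\sd[g])\le\int|f-g|.
\end{equation}
\end{lemma}

\begin{proof}
By containment and conservation, the sum of disjoint sets is their union. So each $A_i$ is a sum of cells of the partition generated by $A_1,\dots,A_n$. Two cells are equal or disjoint, and in both cases they commute. Therefore $A_1\oplus\dots\oplus A_n$ is the sum of the cells, each repeated as many times as the value of $f$ on it. Two expressions for $f$ give the same set, by passing to a common refinement.

The next assertions follow at once. For \eqref{lipschitz}, note that $[f]$ and $[g]$ both contain $[f\wedge g]$, and compare measures.
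\end{proof}

In particular, every sum of sets is commutative and monotone. The proof of \eqref{lipschitz} is the observation of Crandall and Tartar \cite{ct} that monotone conservative maps are contractions.

\subsection{Two sources of sums}

\subsubsection{Open sets}\label{opensets}

Let $X$ be a connected Riemannian manifold with its volume measure, and call a set \emph{bounded} if its closure is compact. A \emph{sum of open sets} is defined on pairs of bounded open sets with $\lambda(A)+\lambda(B)<\lambda(X)$, and has bounded open values. It satisfies the three requirements and is monotone in each argument, all up to null sets. The sums in \cite{cairns} are of this kind.

\begin{lemma}\label{extension}
A sum of open sets extends uniquely to a sum of sets.
\end{lemma}

\begin{proof}
Both $A\oplus B$ and $A'\oplus B'$ lie in $(A\cup A')\oplus(B\cup B')$, provided that this set is defined. Comparing measures gives
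\[
\lambda\bigl((A\oplus B)\sd(A'\oplus B')\bigr)\le\lambda(A\sd A')+\lambda(B\sd B').
\]
The proviso holds for all pairs close enough to a given measurable pair of total measure less than $\lambda(X)$. The sets of finite measure are complete in the metric $\lambda(A\sd A')$, and the bounded open sets are dense. So the sum extends by continuity, and the requirements pass to the limit. Uniqueness follows from \eqref{lipschitz}.
\end{proof}

\subsubsection{Scaling limits}

Suppose that $\lambda(X)=\infty$. For each $n$, divide $X$ into countably many cells of equal finite measure. Choose any irreducible Markov chain on the cells, and let $\oplus_n$ be its Diaconis--Fulton sum. Suppose that each small set $A$ is the limit of finite unions of cells $A_n$, in the metric above.

\begin{lemma}\label{limits}
If $A_n\oplus_nB_n$ converges in probability to a nonrandom set $A\oplus B$ for all small $A,B$, then $\oplus$ is a sum of sets.
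\end{lemma}

\begin{proof}
Containment and conservation pass to the limit. The clusters grown from two piles $f,g$ can be coupled to satisfy \eqref{lipschitz}, by running the common particles first. Hence $(A_n\oplus_nB_n)\oplus_nC_n$, with fresh walks for the second addition, converges in probability to $(A\oplus B)\oplus C$. The same is true for the other bracketing, and the two random sets have the same law \cite{df}.
\end{proof}

So our theorems apply to every such limit of internal diffusion-limited aggregation, even if nothing is known about the convergence of the walks.

\subsection{First consequences of a representation}

Let $G$ be the Green operator of a transient sub-Markov semigroup, let $w\in L^1(\Omega)$, and put $u=Gw$. Extending $T_\tau$ by monotone limits, we have
\[
u-T_\tau u=\int_0^\tau T_{\tau'}w\,d\tau'.
\]
Divide by $\tau$ and let $\tau\to0$. We see that $G$ is injective, and that
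\begin{equation}\label{zeroset}
u\ge0\quad\Longrightarrow\quad w\le0\text{ on }\{u=0\}.
\end{equation}
We also recall the domination principle for resolvents \cite[Chapter~IX]{meyer}: if $Gw\le0$ on $\{w>0\}$, then $Gw\le0$ everywhere.

\begin{lemma}\label{easy}
Given $f\in L^1(\Omega)$, there is at most one set $Q\subseteq\Omega$ of finite measure such that $G(f-\1_Q)$ is nonnegative and vanishes outside $Q$. If the semigroup represents a sum, then $\Omega$ contains no lake.
\end{lemma}

\begin{proof}
Let $Q,Q'$ be two such sets and $w=\1_{Q'}-\1_Q$. Then $Gw\le0$ outside $Q$, so $Gw\le0$ by domination. By symmetry $Gw=0$, and therefore $w=0$.

Let $D\subseteq\Omega$ be a lake with parts $A_1,\dots,A_n$. Repeated use of \eqref{represent} shows that each function $G(n\1_{A_i}-\1_D)$ is nonnegative. These functions add up to zero, so they all vanish. Then $n\1_{A_i}=\1_D$, which is impossible.
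\end{proof}

\section{The superharmonic functions of a sum}\label{cone}

Fix a sum of sets. We write $\ip ws=\int ws\,d\lambda$, and we extend functions on a subset of $X$ by zero.

\subsection{Moves}

The \emph{move} of a weight $f$ is
\[
m(f):=\1_{[f]}-f.
\]
It has integral zero, vanishes outside $[f]$, and has negative part $(f-1)_+$. If $h\le f$ are weights, then by Lemma~\ref{weights},
\begin{equation}\label{partial}
[f+m(h)]=[f]\qquad\text{and}\qquad m(f+m(h))=m(f)-m(h).
\end{equation}
That is, we can topple part of a pile without changing the final result.

For any set $\Omega$, let $P(\Omega)$ consist of the finite combinations, with nonnegative rational coefficients, of moves $m(f)$ with $[f]\subseteq\Omega$. Its closure in $L^1(\Omega)$ is a convex cone $\Pbar(\Omega)$. The \emph{superharmonic functions of the sum} on $\Omega$ are the elements of
\[
\cS(\Omega):=\{s\in L^\infty(\Omega): s\ge0,\ \ip ps\le0\text{ for all }p\in P(\Omega)\}.
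\]
Adding a constant to $s$ does not change $\ip ps$. So the Hahn--Banach theorem gives
\begin{equation}\label{bipolar}
\Pbar(\Omega)=\Bigl\{q\in L^1(\Omega):\int q=0,\ \ip qs\le0\text{ for all }s\in\cS(\Omega)\Bigr\}.
\end{equation}
At this point we do not know that $\cS(\Omega)$ contains anything but constants.

\subsection{Toppling two piles together}

\begin{lemma}\label{exchange}
Let $p\in P(\Omega)$, $q\in P(\Omega')$ and $\varepsilon>0$. There is an $r\in P(\Omega\cap\Omega')$ such that
\[
p-r\in P(\Omega),\qquad q-r\in P(\Omega'),\qquad \int\bigl(r-(p\vee q)\bigr)_+<\varepsilon.
\]
\end{lemma}

\begin{proof}
After clearing denominators we may assume that $p=\sum_{i=1}^km(f_i)$ and $q=\sum_{j=1}^lm(g_j)$, where $[f_i]\subseteq\Omega$ and $[g_j]\subseteq\Omega'$. Put $\delta=\varepsilon/(kl)$.

Suppose that, for some $i$ and $j$, the weight $h=f_i\wedge g_j$ has $\int(h-1)_+\ge\delta$. Then add $m(h)$ to both $f_i$ and $g_j$. By \eqref{partial}, the sets $[f_i]$ and $[g_j]$ do not change, and $[h]$ lies in both of them.

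This step enlarges each of the sets $\{f_i>0\}$ and $\{g_j>0\}$ to its union with $[h]$. Every point of $[h]\setminus\{h>0\}$ is new to at least one of them, and
\[
\lambda([h]\setminus\{h>0\})=\int(h-1)_+\ge\delta.
\]
So the quantity $\sum_i\lambda\{f_i>0\}+\sum_j\lambda\{g_j>0\}$ increases by at least $\delta$. It is bounded by the total mass, which is constant. After finitely many steps, no further step is possible.

Let $r$ be the sum of the moves $m(h)$ that were used, and let $f_i',g_j'$ be the final weights. By \eqref{partial}, $p-r=\sum m(f_i')$ and $q-r=\sum m(g_j')$. Therefore
\begin{align*}
\bigl(r-(p\vee q)\bigr)_+&=(r-p)_+\wedge(r-q)_+\\
&\le\Bigl(\sum_i(f_i'-1)_+\Bigr)\wedge\Bigl(\sum_j(g_j'-1)_+\Bigr)
\le\sum_{i,j}\bigl((f_i'\wedge g_j')-1\bigr)_+.
\end{align*}
Each of the $kl$ terms on the right has integral less than $\delta$.
\end{proof}

\subsection{Least action and quadrature domains}

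The next lemma compares the true result of toppling $f$ with a density $f+q$. The moves in $q$ may be fractional, and they need not have anything to do with $f$.

\begin{lemma}\label{least}
Let $f$ be a weight that vanishes outside $\Omega$. Put $D=[f]$ and $p=m(f)$, and let $q\in\Pbar(\Omega)$. Then
\begin{equation}\label{least1}
\lambda(D\setminus\Omega)\le\int_D(f+q-1)_+.
\end{equation}
If $D\subseteq\Omega$ and $s\in\cS(\Omega)$, then
\begin{equation}\label{least2}
\ip{q-p}s\le\int_D(f+q-1)_+\,s.
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that $q\in P(\Omega)$. Apply Lemma~\ref{exchange} to $p\in P(D)$ and $q$. The function $r-p$ vanishes outside $D$. On $D$ we have $q-p=f+q-1$, so
\[
r-p\le(f+q-1)_+\1_D+e,\qquad\text{where } e\ge0\text{ and }\int e<\varepsilon.
\]
Also, $r-p$ has integral zero and equals $-1$ on $D\setminus\Omega$. Hence $\lambda(D\setminus\Omega)\le\int(r-p)_+$. Since $q-r\in P(\Omega)$, we also have $\ip{q-p}s\le\ip{r-p}s$. Letting $\varepsilon\to0$ proves both inequalities.
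\end{proof}

\begin{theorem}\label{quadrature}
For every sum of sets, $A\oplus B$ is the only set $Q$ that contains $A\cup B$, has measure $\lambda(A)+\lambda(B)$, and satisfies
\[
\int_Qs\le\int_As+\int_Bs\qquad\text{for all }s\in\cS(Q).
\]
\end{theorem}

\begin{proof}
The set $A\oplus B$ has these properties by definition. Let $Q$ be another such set, and put $f=\1_A+\1_B$. By \eqref{bipolar}, $q=\1_Q-f$ belongs to $\Pbar(Q)$. So \eqref{least1} gives $A\oplus B\subseteq Q$, and the two sets have the same measure.
\end{proof}

\subsection{Three operations on superharmonic functions}

Fix $\Omega$ and write $\cS=\cS(\Omega)$. This is a weak$^*$ closed convex cone containing $1$.

\subsubsection{The minimum}

\begin{lemma}\label{minimum}
If $s,t\in\cS$, then $s\wedge t\in\cS$.
\end{lemma}

\begin{proof}
Let $B=\{s\le t\}$, and let $f$ be a weight with $[f]\subseteq\Omega$. If $\{f\ge2\}\subseteq B$, then $m(f)\ge0$ wherever $s\wedge t<s$, so $\ip{m(f)}{s\wedge t}\le\ip{m(f)}s\le0$. If $\{f\ge2\}$ is disjoint from $B$, the same argument works with $t$.

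In general, put $e=(f-1)_+\1_{\Omega\setminus B}$, $f_1=f-e$ and $f_2=\1_{[f_1]}+e$. Then $m(f)=m(f_1)+m(f_2)$, and $f_1,f_2$ are of the two kinds just considered.
\end{proof}

It follows that the essential infimum of any nonempty subset of $\cS$ is the limit of a decreasing sequence in $\cS$, and so belongs to $\cS$. For $\varphi\in L^\infty(\Omega)$ we can now define the \emph{r\'eduite}
\[
R\varphi:=\inf\{s\in\cS:s\ge\varphi\}\in\cS.
\]

The next two proofs use the minimax theorem \cite{sion} in the following form. If $K\subseteq L^\infty$ is convex and weak$^*$ compact, and $C\subseteq L^1$ is convex, and both are nonempty, then
\[
\min_{z\in K}\sup_{w\in C}\ip wz=\sup_{w\in C}\min_{z\in K}\ip wz.
\]

\subsubsection{Subtracting a r\'eduite}

\begin{lemma}\label{reduite}
If $s,t\in\cS$, then $s-R(s-t)\in\cS$.
\end{lemma}

\begin{proof}
Replacing $t$ by $s\wedge t$ and rescaling, we may assume that $t\le s\le1$. Put $\varphi=s-t$ and $\sigma=R\varphi$, so that $0\le\varphi\le\sigma\le s$. Given $p\in P(\Omega)$, we must show that $\ip ps\le\ip p\sigma$.

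Let $\mu=|p|$ and $K=\{z:\varphi\le z\le2\}$. For $z\in K$, the supremum of $\ip{\mu+q}z$ over $q\in\Pbar(\Omega)$ is $\ip\mu z$ if $z\in\cS$, and is infinite otherwise. Its minimum over $K$ is therefore $\ip\mu\sigma$. Let $\varepsilon>0$. By the minimax theorem and density, there is a $q\in P(\Omega)$ such that $\nu=\mu+q$ satisfies
\begin{equation}\label{nearly}
\ip\nu z\ge\ip\mu\sigma-\varepsilon\qquad\text{for all }z\in K.
\end{equation}
Take $z=\sigma+\1_{\{\nu<0\}}$. Since $\ip\nu\sigma\le\ip\mu\sigma$, we get $\int\nu_-\le\varepsilon$.

Now apply Lemma~\ref{exchange} to $p$ and $q$, and put
\[
\nu'=\nu+p-r=\bigl((\mu+p)\wedge\nu\bigr)-\bigl(r-(p\vee q)\bigr).
\]
Since $\mu+p\ge0$, we have $\int\nu'_-\le2\varepsilon$. The functions $q-r$, $p-r$ and $r$ all lie in $P(\Omega)$, so
\begin{align*}
\ip{\mu+p}\sigma\ge\ip{\nu'}\sigma&\ge\ip{\nu'}\varphi-2\varepsilon\\
&=\ip\nu\varphi+\ip ps-\ip rs-\ip{p-r}t-2\varepsilon\\
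&\ge\ip\mu\sigma+\ip ps-3\varepsilon.
\end{align*}
The last step uses \eqref{nearly} with $z=\varphi$. Cancel $\ip\mu\sigma$ and let $\varepsilon\to0$.
\end{proof}

\subsubsection{The Poisson modification}

\begin{lemma}\label{poisson}
Let $s\in\cS$, and let $f$ be a weight with $D=[f]\subseteq\Omega$. There is an $s'\in\cS$ such that $s'\le s$, $s'=s$ outside $D$, and $\ip{m(f)}{s'}=0$.
\end{lemma}

\begin{proof}
Put $p=m(f)$ and $K=\{z:s\1_{\Omega\setminus D}\le z\le s\}$. Given $q\in\Pbar(\Omega)$, let $z$ be zero on $D\cap\{q>p\}$ and equal to $s$ elsewhere. Then $z\in K$, and \eqref{least2} says that $\ip{q-p}z\le0$.

By the minimax theorem, a single $s'\in K$ satisfies $\ip q{s'}\le\ip p{s'}$ for every $q\in\Pbar(\Omega)$. Taking large multiples of $q$ shows that $s'\in\cS$, and in particular $\ip p{s'}\le0$. Taking $q=0$ gives the opposite inequality.
\end{proof}

\subsection{Too few superharmonic functions means a lake}

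Say that $\cS(\Omega)$ is \emph{separating} if the only $w\in L^1(\Omega)$ with $\ip ws=0$ for all $s\in\cS(\Omega)$ is $w=0$.

\begin{lemma}\label{lakes}
If $\Omega$ is small and $\cS(\Omega)$ is not separating, then $\Omega$ contains a lake.
\end{lemma}

\begin{proof}
Let $\cG$ be the $\sigma$-algebra on $\Omega$ generated by $\cS$ and the null sets. Write $\theta(f)$ for the conditional expectation of $f$ given $\cG$, and $\theta(A)$ for $\theta(\1_A)$. By Lemma~\ref{minimum}, $\cS-\cS$ is a vector lattice of functions containing the constants. By the monotone class theorem, a function $w$ that annihilates it has $\theta(w)=0$. Since $\cS$ is not separating, some set $A_0\subseteq\Omega$ is not in $\cG$.

We first show that, for any weight $f$ vanishing outside $\Omega$,
\begin{equation}\label{level}
\theta(f)\le1\quad\Longrightarrow\quad[f]\subseteq\Omega\ \text{ and }\ \theta([f])=\theta(f).
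\end{equation}
The function $q=\theta(f)-f$ annihilates $\cS$, so it is in $\Pbar(\Omega)$, and $f+q\le1$. By \eqref{least1}, $[f]\subseteq\Omega$. By \eqref{least2}, $\ip{m(f)}s\ge0$ for every $s\in\cS$. The opposite inequality holds by definition, so $\theta(m(f))=0$. This proves \eqref{level}.

Next we find a non-null set $D\in\cG$, an integer $n\ge2$ and a set $A$ with
\begin{equation}\label{fraction}
\theta(A)=\frac1n\1_D.
\end{equation}
The set $D_0=\{0<\theta(A_0)<1\}$ is in $\cG$ and is not null. Call a non-null set $A$ a \emph{relative atom} if all its subsets have the form $A\cap H$ with $H\in\cG$. If $D_0$ contains no relative atom, then Maharam's lemma \cite[331B]{fremlin} says that every $\cG$-measurable function between $0$ and $\1_{D_0}$ is $\theta(A)$ for some $A$. So we have \eqref{fraction} with $n=2$.

Otherwise, let $A\subseteq D_0$ be a relative atom. We may shrink it so that it lies in $A_0$ or in its complement, and then $\theta(A)<1$. Intersecting it with a set in $\cG$, we may also assume that, for some integer $n\ge1$,
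\[
\frac1{n+1}<\theta(A)\le\frac1n\qquad\text{on }D:=\{\theta(A)>0\}.
\]
By \eqref{level}, $[n\1_A]\subseteq D$, and the set $C=D\setminus[n\1_A]$ has $\theta(C)=1-n\theta(A)<\theta(A)$ on $D$.

Apply \eqref{level} again, to $f=\1_{D\setminus A}+\1_C$. It gives $[f]=(D\setminus A)\cup A'$, where $A'\subseteq A$ and $\theta(A')=\theta(C)$. But $A'=A\cap H$ for some $H\in\cG$, so at each point $\theta(A')$ is either $0$ or $\theta(A)$. Therefore $\theta(C)=0$. This proves \eqref{fraction}, and $n\ge2$ because $\theta(A)<1$.

Finally, put $A_k=[k\1_A]\setminus[(k-1)\1_A]$ for $1\le k\le n$. By \eqref{level} and \eqref{fraction}, these sets partition $D$, and $\theta(A_k)=\1_D/n$. One more use of \eqref{level} gives $[n\1_{A_k}]=D$. So $D$ is a lake.
\end{proof}

\section{Construction of the semigroup}\label{construction}

We keep $\Omega$ and $\cS=\cS(\Omega)$ fixed, and assume that $\Omega$ is not null. Until Section~\ref{finish}, we use only that $\cS$ is a weak$^*$ closed convex cone of nonnegative functions which contains $1$ and satisfies Lemmas~\ref{minimum} and~\ref{reduite}.

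The plan is to describe the set $\{Gw\le0\}$ in terms of $\cS$ before we have defined $G$. Once we know the sign of every potential, we will know the ratio of any two potentials, and that is enough.

\subsection{Two decompositions}

Write $a\prec s$ if $s-a\in\cS$. This is the \emph{specific order}. The following lemma is standard for cones of potentials \cite{moko,bbc}; we include the short proof.

\begin{lemma}\label{riesz}
Let $s,t_1,t_2\in\cS$.
\begin{itemize}
\item[(a)] If $s\le t_1+t_2$, then $s=s_1+s_2$ with $s_i\in\cS$ and $s_i\le t_i$.
\item[(b)] If $s\prec t_1+t_2$, then $s=s_1+s_2$ with $s_i\in\cS$ and $s_i\prec t_i$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), take $s_1=R(s-t_2)$ and use Lemma~\ref{reduite}.

Statement (b) holds in any vector lattice, so it suffices to show that any $a,b\in\cS$ have a least upper bound for $\prec$. Let $j$ be the essential infimum of all $z$ with $a\prec z$ and $b\prec z$. Then $j-a$ is the infimum of the functions $z-a\in\cS$, so $a\prec j$. Likewise $b\prec j$.

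For any such $z$, put $y=R(z-j)$. Lemma~\ref{reduite}, applied to $z-a$ and $j-a$, gives $a\prec z-y$. Likewise $b\prec z-y$. So $z-y\ge j$, while $y\ge z-j$ by definition. Therefore $z-j=y\in\cS$, that is, $j\prec z$.
\end{proof}

\subsection{The sign of a potential}

Say that $s\in\cS$ is \emph{carried} by a set $B\subseteq\Omega$ if every $t\in\cS$ with $t\ge s$ on $B$ has $t\ge s$ everywhere. Let $\cS_B$ be the set of these functions. The example to keep in mind is the Newtonian potential of a density supported in $B$.

The set $\cS_B$ increases with $B$ and is closed under positive multiples. A r\'eduite $R\varphi$ is carried by $\{\varphi>0\}$. In particular, a non-null set $B$ carries the nonzero function $R\1_B$. Finally, if $s\in\cS_B$, $a\in\cS$ and $a\prec s$, then $a\in\cS_B$. Indeed, if $t\ge a$ on $B$, then $t+(s-a)\ge s$ on $B$, and hence everywhere.

Let $w\in L^1(\Omega)$. Call $B$ \emph{negative} for $w$ if $\ip ws\le0$ for all $s\in\cS_B$. By the last observation, this is the same as $\cS_B\subseteq N_w$, where
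\[
N_w:=\{t\in\cS:\ip wa\le0\text{ for all }a\in\cS\text{ with }a\prec t\}.
\]

By Lemma~\ref{riesz}(b), $N_w$ is a convex cone. It is also closed under bounded increasing limits. To see this, suppose that $t_n\in N_w$ increase to $t=a+b$, where $a,b\in\cS$. Lemma~\ref{riesz}(a) gives $t_n=a_n+b_n$ with $a_n\le a$ and $b_n\le b$. Then $0\le a-a_n\le t-t_n$, so $\ip wa=\lim\ip w{a_n}\le0$.

\begin{lemma}\label{local}
If every non-null subset of $B$ carries a nonzero element of $N_w$, then $B$ is negative for $w$.
\end{lemma}

\begin{proof}
Let $s\in\cS_B$. The essential supremum of a chain of functions is the limit of an increasing sequence from that chain. So by Zorn's lemma, $\{t\in N_w:t\le s\}$ has a maximal element $t$ for the order $\le$. If $t\ge s$ on $B$, then $t=s$, and we are done.

Otherwise, $B'=B\cap\{s>t+2\delta\}$ is non-null for some $\delta>0$. Choose a nonzero $z\in N_w\cap\cS_{B'}$, scaled so that $z\le\delta$. Put
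\[
y=R(t+z-s),\qquad t'=t+z-y.
\]
By Lemma~\ref{reduite}, $t'\in\cS$. Since $t'\prec t+z$, it belongs to $N_w$. Since $t+z-s\le y\le z$, we have $t\le t'\le s$. Maximality forces $t'=t$, so $z=y$. Thus $z$ is also carried by $C=\{t+z>s\}$.

Let $t_1=t+\delta$. We have
\[
s\ge t_1+z\ \text{ on }B',\qquad t_1\ge s\ \text{ on }C.
\]
Now we go back and forth between the two sets, as in an upcrossing argument. If $t_1\ge nz$, then $s\ge(n+1)z$ on $B'$, hence everywhere. Then $t_1\ge(n+1)z$ on $C$, hence everywhere. By induction, $t_1\ge nz$ for all $n$. This contradicts $z\ne0$.
\end{proof}

\begin{lemma}\label{hahn}
Each $w\in L^1(\Omega)$ has a largest negative set $Z(w)$, and
\[
Z(w)\cup Z(-w)=\Omega.
\]
\end{lemma}

\begin{proof}
Subsets of negative sets are negative. A non-null subset of a countable union of negative sets contains a non-null negative set $B'$, and so it carries $R\1_{B'}\in N_w$. By Lemma~\ref{local}, the union is negative. Hence the essential union of all negative sets is negative, and it is $Z(w)$.

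Let $B'$ be a non-null subset of $\Omega\setminus Z(-w)$. It is not negative for $-w$, so there is an $s\in\cS_{B'}$ with $\ip ws<0$. The set $\{a\in\cS:a\prec s\}$ is weak$^*$ compact. Let $z$ minimize $\ip w{\cdot}$ on it. Then $z\ne0$ and $z\in\cS_{B'}$. If $a\in\cS$ and $a\prec z$, then $z-a$ is a competitor, so $\ip wa\le0$. Thus $z\in N_w$. By Lemma~\ref{local}, $\Omega\setminus Z(-w)$ is negative for $w$.
\end{proof}

\subsection{The Green operator}

Fix a function $\gamma\in L^1(\Omega)$ that is positive everywhere. Choosing it amounts to choosing the speed of the process.

\begin{lemma}\label{green}
There is a positive linear map $G$ from $L^1(\Omega)$ to the finite measurable functions on $\Omega$ with the following properties.
\begin{itemize}
\item[(a)] $G\gamma=\gamma$.
\item[(b)] If $w_n\to w$ in $L^1$, then $Gw_n\to Gw$ in measure with respect to $\gamma\,d\lambda$.
\item[(c)] $Gw\le0$ on $B$ if and only if $\ip ws\le0$ for all $s\in\cS_B$.
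\item[(d)] If $Gw\le0$ on $\{w>0\}$, then $Gw\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
From the definition, $Z(w)\cap Z(w')\subseteq Z(w+w')$, and $Z(cw)=Z(w)$ for $c>0$. Also $Z(w)=\Omega$ if $w\le0$, and $Z(\gamma)$ is null, as we see by testing against $R\1_B$. The sets $Z(w-c\gamma)$ increase with $c$. Define
\[
Ww(x):=\inf\{c\in\mathbb Q:x\in Z(w-c\gamma)\},\qquad Gw:=\gamma\,Ww.
\]
The sets $Z(w-c\gamma)$ and $Z(c\gamma-w)$ cover $\Omega$, by Lemma~\ref{hahn}. If $c'<c$, then $Z(w-c'\gamma)$ and $Z(c\gamma-w)$ are disjoint, since their intersection lies in $Z(\gamma)$. So for every rational $c$,
\begin{align*}
\{Ww<c\}&\subseteq Z(w-c\gamma)\subseteq\{Ww\le c\},\\
\{Ww>c\}&\subseteq Z(c\gamma-w)\subseteq\{Ww\ge c\}.
\end{align*}
In particular, $W(-w)=-Ww$.

Let $c>0$ be rational and $B=\{Ww>c\}$. Then $B$ is negative for $c\gamma-w$, and $\1_B\le R\1_B\le1$, so
\begin{equation}\label{weaktype}
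c\int_B\gamma\le c\,\ip\gamma{R\1_B}\le\ip w{R\1_B}\le\int|w|.
\end{equation}
Applying this to $w$ and $-w$ shows that $Ww$ is finite.

The inclusion $Z(w)\cap Z(w')\subseteq Z(w+w')$ makes $W$ subadditive. Since it is also odd, it is additive. Now \eqref{weaktype} gives (b), and an additive map with this continuity is linear. Positivity and (a) are immediate.

If $B$ is negative for $w$, then $Ww\le0$ on $B$. Conversely, if $Ww\le0$ on $B$, then $B$ is negative for $w-c\gamma$ for every rational $c>0$, and we can let $c\to0$. This proves (c).

For (d), let $B=\{w>0\}$ and $s\in\cS$. The function $s'=R(s\1_B)$ is carried by $B$, is at most $s$, and equals $s$ on $B$. So $\ip ws\le\ip w{s'}\le0$. Now use (c) with $\cS_\Omega=\cS$.
\end{proof}

Part (c) with $B=\Omega$ has two more consequences. If $Gw\ge0$, then $\int w\ge0$, because $1\in\cS$. And if $\cS$ is separating, then $G$ is injective.

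\subsection{From the Green operator to the semigroup}

This step follows the usual proof of Hunt's theorem on the complete maximum principle; see \cite[Chapter~X]{meyer}.

\begin{lemma}\label{semigroup}
If $\cS$ is separating, then $G$ is the Green operator of a transient sub-Markov semigroup.
\end{lemma}

\begin{proof}
Let $\cB$ be the Banach space of functions with finite norm $\|w/\gamma\|_\infty$. It is dense in $L^1(\Omega)$, and $G$ is a positive contraction of $\cB$.

Suppose that $I+\alpha G$ is invertible on $\cB$ for some $\alpha\ge0$, and put $G_\alpha=(I+\alpha G)^{-1}G$. We claim that $G_\alpha$ is positive. This is known if $\alpha=0$. Let $\alpha>0$ and $w\le0$. The function $u=G_\alpha w$ satisfies $u=G(w-\alpha u)$, and $u<0$ wherever $w-\alpha u>0$. So $u\le0$ by Lemma~\ref{green}(d), as claimed.

Since $G_\alpha\gamma=\gamma/(1+\alpha)$, the norm of $G_\alpha$ is $1/(1+\alpha)$. The identity
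\[
I+\beta G=(I+\alpha G)\bigl(I+(\beta-\alpha)G_\alpha\bigr)
\]
then shows that $I+\beta G$ is invertible for $\alpha\le\beta<\alpha+1$. Starting from $\alpha=0$, we obtain positive operators $G_\alpha$ for all $\alpha\ge0$. They satisfy the resolvent equation $G_\alpha-G_\beta=(\beta-\alpha)G_\alpha G_\beta$.

If $w\in\cB$ is nonnegative, then $G(w-\alpha G_\alpha w)=G_\alpha w\ge0$, so $\alpha\int G_\alpha w\le\int w$. Thus, for $\alpha>0$, the operator $\alpha G_\alpha$ extends to a positive contraction of $L^1(\Omega)$. The extensions still satisfy the resolvent equation, so they have a common range.

We check that this range is dense. Let $w\in\cB$ and $w_\alpha=w-\alpha G_\alpha w$. These functions are bounded by a fixed multiple of $\gamma$, so they have a weak limit $v$ in $L^1$ along some sequence $\alpha\to\infty$. Also, $Gw_\alpha=G_\alpha w\to0$ in $\cB$. By Mazur's lemma, convex combinations of the tails of the sequence converge to $v$ in norm. Lemma~\ref{green}(b) gives $Gv=0$, and so $v=0$. Hence $w$ is in the weak closure of the range, which is its norm closure.

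It follows that $\alpha G_\alpha\to I$ strongly on $L^1$. By the Hille--Yosida theorem, $(G_\alpha)_{\alpha>0}$ is the resolvent of a strongly continuous semigroup of positive contractions $T_\tau$. For nonnegative $w\in\cB$,
\[
\int_0^\infty T_\tau w\,d\tau=\lim_{\alpha\downarrow0}G_\alpha w=Gw.
\]
For nonnegative $w\in L^1$, apply this to $w\wedge n\gamma$. Monotone convergence and Lemma~\ref{green}(b) give the same identity. Since $Gw$ is finite, the semigroup is transient.
\end{proof}

\subsection{The semigroup represents the sum}\label{finish}

\begin{theorem}\label{main}
Let $\oplus$ be a sum of sets on a $\sigma$-finite measure space, and let $\Omega$ be a small set. Then $\oplus$ is represented on $\Omega$ by a transient sub-Markov semigroup if and only if $\Omega$ contains no lake.

The sum is also represented on any set $\Omega$, small or not, for which $\cS(\Omega)$ is separating.
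\end{theorem}

\begin{proof}
By Lemmas~\ref{easy} and~\ref{lakes}, it is enough to prove the second statement. Take the semigroup from Lemma~\ref{semigroup}. Let $f$ be a weight with $D=[f]\subseteq\Omega$, and put $p=m(f)$. Since $\ip ps\le0$ for all $s\in\cS$, Lemma~\ref{green}(c) gives $Gp\le0$.

Now let $s$ be carried by $\Omega\setminus D$, and let $s'$ be its Poisson modification from Lemma~\ref{poisson}. We have $s'=s$ on $\Omega\setminus D$, so $s'\ge s$ everywhere. Therefore $s'=s$, and $\ip ps=0$. Lemma~\ref{green}(c), applied to $p$ and $-p$, gives $Gp=0$ outside $D$. For $f=\1_A+\1_B$, this is \eqref{represent}.
\end{proof}

\begin{corollary}
Suppose that $\lambda(X)=\infty$, and let $\oplus$ be any binary operation on the sets of finite measure that conserves measure. Then $\oplus$ is a sum without lakes if and only if it is represented on every set of finite measure.
\end{corollary}

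\begin{proof}
One direction is the theorem. For the other, choose $\Omega$ to contain all the sets involved. Containment follows from \eqref{zeroset}. Adding two odometers shows that both $(A\oplus B)\oplus C$ and $A\oplus(B\oplus C)$ satisfy the condition of Lemma~\ref{easy} for $f=\1_A+\1_B+\1_C$. So they are equal, and the same lemma rules out lakes.
\end{proof}

\section{Uniqueness on a Riemannian manifold}

Let $M$ be a smooth connected Riemannian manifold of dimension $d$, without boundary. It may be compact or not. Let $\lambda$ be its volume, $\Delta$ its Laplace--Beltrami operator, and $B(x,r)$ a geodesic ball. We consider sums of open sets as in Section~\ref{opensets}, and extend them by Lemma~\ref{extension}.

\subsection{The Laplace--Beltrami smash sum}

Let $f$ be a weight with bounded support. A set $Q$ is the \emph{Laplace--Beltrami smash sum} of $f$ if there is a continuous, compactly supported function $u\ge0$ with
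\begin{equation}\label{lb}
f+\Delta u=\1_Q,\qquad u=0\text{ almost everywhere outside }Q.
\end{equation}
This is partial balayage, as in \cite{gr}. By elliptic regularity, $u\in W^{2,p}$ for all $p<\infty$. So $\Delta u=0$ almost everywhere on $\{u=0\}$, and $Q=\{u>0\}\cup\{f>0\}$.

We recall the comparison principle. If $v\ge0$ is continuous and $f+\Delta v\le1$, then $u\le v$. Indeed, $u-v$ is subharmonic on $\{u>v\}$, which is a bounded open set different from $M$, and it vanishes on the boundary of that set.

In particular, $u$ and $Q$ are unique, and they increase with $f$. Suppose that they exist for all weights $f=\1_A+\1_B$ with $A,B$ bounded and open. Then they define a sum of open sets, which is associative because odometers add. We will not need to assume this existence in the uniqueness theorem.

\subsection{Approximate symmetry}

Choose an orthonormal frame at each $x\in M$; no continuity is needed. Let $\cH$ be the group of isometries of the cube $[-1,1]^d$. For $U\in\cH$, let $U_x$ be the map that acts as $U$ in the normal coordinates at $x$.

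We only test the sum on multiples of a ball. For an integer $k\ge0$, let $E(x,r,k)$ be the sum of $2^k$ copies of $B(x,2^{-k/d}r)$. Its measure is comparable to $r^d$. We make two further requirements as $r\to0$, uniformly in $k$ and for $x$ in compact sets.
\begin{itemize}
\item Locality. $E(x,r,k)\subseteq B(x,Cr)$ for a constant $C$.
\item Approximate symmetry. If $E=E(x,r,k)$ and $U\in\cH$, then
\[
\lambda(E\sd U_xE)=o(r^{d+1}).
\]
\end{itemize}

\begin{remark}
Given locality, approximate symmetry follows from the more familiar condition
\[
\lambda\bigl(U_x(A\oplus B)\sd(U_xA\oplus U_xB)\bigr)=o(r^{d+1})\qquad\text{whenever }A\oplus B\subseteq B(x,r),
\]
uniformly in $A,B$ and locally uniformly in $x$. To see this, let $E_j$ be the sum of $2^j$ copies of $B(x,\rho)$, and put $r_j=2^{j/d}\rho$ and $\delta_j=\lambda(E_j\sd U_xE_j)$. Then $\delta_0=0$, and \eqref{lipschitz} gives $\delta_j\le2\delta_{j-1}+o(r_j^{d+1})$. So $\delta_k\le r_k^d\sum_{j\le k}o(r_j)=o(r_k^{d+1})$.
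\end{remark}

\begin{lemma}\label{existence}
Whenever the Laplace--Beltrami smash sum is defined, it satisfies both requirements, with error $O(r^{d+2})$.
\end{lemma}

\begin{proof}
Put $n=2^k$, $\rho=n^{-1/d}r$ and $f=n\1_{B(x,\rho)}$. Let $\ell$ be the distance from $x$. Near $x$ we have $\Delta\ell=(d-1)/\ell+O(\ell)$. So $\Delta\ell\ge\kappa'(\ell)/\kappa(\ell)$, where $\kappa(\ell)=\ell^{d-1}e^{-K\ell^2}$ and $K$ is a locally uniform constant.

Choose $r'\ge\rho$ with $\int_0^{r'}\kappa=n\int_0^\rho\kappa$. Then $r'=r+O(r^3)$, uniformly in $n$. Define a radial function $v$, equal to zero for $\ell\ge r'$, by
\[
\kappa(\ell)v'(\ell)=\int_0^\ell\kappa-n\int_0^{\ell\wedge\rho}\kappa\qquad(0<\ell\le r').
\]
Then $v'\le0$, $v\ge0$, and $v'$ vanishes at $0$ and $r'$. Therefore
\[
\Delta v=v''+v'\Delta\ell\le\frac{(\kappa v')'}\kappa=\1_{B(x,r')}-f.
\]
By comparison, $E=E(x,r,k)$ lies in $B(x,r')$. Both sets have measure $\omega_dr^d(1+O(r^2))$, where $\omega_d$ is the volume of the Euclidean unit ball. So they differ by measure $O(r^{d+2})$. The map $U_x$ preserves $B(x,r')$ and has bounded Jacobian, which finishes the proof.
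\end{proof}

\subsection{The superharmonic functions are the usual ones}

\begin{lemma}\label{classical}
Suppose that a sum satisfies locality and approximate symmetry. If $O\subseteq M$ is open, then every $s\in\cS(O)$ agrees almost everywhere with a function that is superharmonic for $\Delta$.
\end{lemma}

\begin{proof}
Write $\operatorname{av}_E$ for the average over a set $E$. We first show that, for a smooth function $\varphi$ and $E=E(x,r,k)$,
\begin{equation}\label{taylor}
\operatorname{av}_E\varphi=\varphi(x)+\frac{\Delta\varphi(x)}{2d}\operatorname{av}_E|\xi|^2+o(r^2),
\end{equation}
uniformly in $k$ and locally uniformly in $x$. Here $\xi$ denotes normal coordinates at $x$.

Let $F(\xi)$ consist of the linear and quadratic terms in the Taylor series of $\varphi$. On $B(x,Cr)$ we have $\varphi=\varphi(x)+F+O(r^3)$, $F=O(r)$, and $d\lambda=(1+O(r^2))\,d\xi$. By approximate symmetry, replacing $F$ by $F\circ U$ changes $\operatorname{av}_EF$ by $o(r^2)$. As in \cite{cairns}, the average of $F\circ U$ over $U\in\cH$ is $\Delta\varphi(x)|\xi|^2/(2d)$. This proves \eqref{taylor}. Note that $\operatorname{av}_E|\xi|^2\ge cr^2$ for some $c>0$, because $\lambda(E)$ is comparable to $r^d$.

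Let $\Lambda\subseteq O$ be the set of Lebesgue points of $s$, and give $s$ its Lebesgue value there. Define
\[
s_*(y)=\lim_{\delta\downarrow0}\ \inf_{\Lambda\cap B(y,\delta)}s.
\]
This function is lower semicontinuous, and $s_*\le s$ on $\Lambda$.

Fix $y\in O$, and choose $x_j\in\Lambda$ with $x_j\to y$ and $s(x_j)\to s_*(y)$. Fix a small $r$. By the definition of $\cS(O)$, the average of $s$ over $E(x_j,r,k)$ is at most its average over $B(x_j,2^{-k/d}r)$. The latter tends to $s(x_j)$ as $k\to\infty$. So we can choose sets $E_j=E(x_j,r,k_j)$ with
\begin{equation}\label{average}
\limsup_{j\to\infty}\operatorname{av}_{E_j}s\le s_*(y).
\end{equation}

For large $j$, the set $E_j$ lies in $B(y,2Cr)$ and occupies a fixed proportion of that ball. If $y\in\Lambda$, the left side of \eqref{average} therefore tends to $s(y)$ as $r\to0$. So $s_*=s$ on $\Lambda$.

Now let $y$ be arbitrary. Suppose that a smooth function $\varphi$ has $\varphi\le s_*$ near $y$, with equality at $y$. If $\Delta\varphi(y)>0$, then \eqref{taylor} and \eqref{average} give
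\[
\varphi(y)\ge\varphi(y)+\frac{c}{2d}\Delta\varphi(y)\,r^2-o(r^2),
\]
which is false for small $r$. So $s_*$ is a viscosity supersolution of Laplace's equation, and this is equivalent to being superharmonic.
\end{proof}

\subsection{Conclusion}

\subsubsection{There is only one approximately symmetric sum}

\begin{theorem}\label{manifold}
Let $\oplus$ be a sum of open sets on $M$ that satisfies locality and approximate symmetry. Then, whenever $A\oplus B$ is defined, the Laplace--Beltrami smash sum of $\1_A+\1_B$ exists and equals $A\oplus B$ up to a null set.
\end{theorem}

\begin{proof}
Put $f=\1_A+\1_B$ and $D=A\oplus B$. If $M$ is compact, let $O=M$. Otherwise, let $O$ be a smooth bounded domain containing the closures of $A$, $B$ and $D$. Solve the classical obstacle problem
\[
u\ge0,\qquad f+\Delta u\le1,\qquad f+\Delta u=1\text{ on }\{u>0\}
\]
in $O$, with $u=0$ on $\partial O$. It has a solution in $W^{2,p}(O)$ for all $p<\infty$; see \cite[Chapter~IV]{ks}. In the compact case, existence is \cite[Theorem~4.1]{gr}, which applies because $\int f<\lambda(M)$.

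Let $V=\{u>0\}$ and $Q=V\cup A\cup B$. Outside $V$ we have $\Delta u=0$ almost everywhere and $f\le1$. So $f+\Delta u=\1_Q$ in $O$. The outward normal derivative of $u$ on $\partial O$ is nonpositive, so
\begin{equation}\label{flux}
\lambda(Q)\le\int f=\lambda(D).
\end{equation}

Let $\chi_\varepsilon$ be a smooth convex function that vanishes on $(-\infty,\varepsilon]$ and has slope one on $[2\varepsilon,\infty)$. Then $\chi_\varepsilon(u)$ is nonnegative and has compact support in $V$. By Lemma~\ref{classical} and \eqref{bipolar}, the function
\[
q_\varepsilon:=\Delta\bigl(\chi_\varepsilon(u)\bigr)=\chi_\varepsilon'(u)\Delta u+\chi_\varepsilon''(u)|\nabla u|^2
\]
belongs to $\Pbar(V)\subseteq\Pbar(Q)$.

As $\varepsilon\to0$, we have $q_\varepsilon\to\Delta u$ as distributions on $O$. The first term on the right tends to $\Delta u$ in $L^1$. So the second term tends to zero as a distribution. It is nonnegative, so it tends to zero in $L^1$ on compact subsets of $O$. Therefore $f+q_\varepsilon\to\1_Q$ in $L^1(D)$, and \eqref{least1} gives
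\[
\lambda(D\setminus Q)\le\int_D(f+q_\varepsilon-1)_+\longrightarrow0.
\]
Together with \eqref{flux}, this shows that $D=Q$ up to a null set. In particular, the open set $V$ lies in $\overline D$. So $u$ has compact support in $O$, and its extension by zero satisfies \eqref{lb}.
\end{proof}

\subsubsection{The error term is sharp}

The theorem is false if $o(r^{d+1})$ is replaced by $O(r^{d+1})$. On $\mathbb R^d$ with $d\ge2$, replace $\Delta$ in \eqref{lb} by
\[
L=\Delta+b\cdot\nabla,\qquad b(x)=(-x_2,x_1,0,\dots,0).
\]
On functions that are radial about the origin, $L$ agrees with $\Delta$. So if $A,B\subseteq B(0,\rho)$, the solution of the obstacle problem for $L$ in a large ball is at most the Euclidean odometer of $2\cdot\1_{B(0,\rho)}$. Thus it has compact support. Since $\operatorname{div}b=0$, measure is conserved, and we obtain a sum of open sets as before.

The proof of Lemma~\ref{existence} works for this sum with $\kappa(\ell)=\ell^{d-1}e^{-K\ell}$. It gives $r'=r+O(r^2)$, so the sum is local, and symmetric up to measure $O(r^{d+1})$. But
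\[
\int x_2\,(\1_Q-f)\,dx=\int x_2\,Lu\,dx=-\int x_1u\,dx,
\]
and this is nonzero when we add a small ball around $(1,0,\dots,0)$ to itself. The Euclidean smash sum preserves the center of mass, so the two sums are different.

\subsubsection{Some open questions}

Theorem~\ref{main} gives a semigroup on all of $X$ when $\cS(X)$ is separating. For other sums without lakes, such as the smash sum in the plane, it gives one on each small set. Can these always be assembled into a single, possibly recurrent, semigroup on $X$?

Suppose that $X$ is a locally compact metric space. Which conditions on a sum of open sets guarantee that the semigroup comes from a process with continuous paths in $X$ itself?

The sums in this paper are deterministic. Is there a similar classification of random sums on a nonatomic space that are associative in law?

\begin{thebibliography}{99}

\bibitem{bbc} N.~Boboc, Gh.~Bucur and A.~Cornea, $H$-cones and potential theory, \emph{Ann. Inst. Fourier} 25 (1975), no.~3--4, 71--108.

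\bibitem{bl} B.~Bond and L.~Levine, Abelian networks I. Foundations and examples, \emph{SIAM J. Discrete Math.} 30 (2016), 856--874.

\bibitem{cairns} H.~Cairns, The smash sum is the unique sum of open sets satisfying a natural list of axioms, arXiv preprint, July 2023.

\bibitem{ct} M.~G.~Crandall and L.~Tartar, Some relations between nonexpansive and order preserving mappings, \emph{Proc. Amer. Math. Soc.} 78 (1980), 385--390.

\bibitem{df} P.~Diaconis and W.~Fulton, A growth model, a game, an algebra, Lagrange inversion, and characteristic classes, \emph{Rend. Sem. Mat. Univ. Politec. Torino} 49 (1991), 95--119.

\bibitem{fremlin} D.~H.~Fremlin, \emph{Measure Theory, Volume 3: Measure Algebras}, Torres Fremlin, 2002.

\bibitem{gr} B.~Gustafsson and J.~Roos, Partial balayage on Riemannian manifolds, arXiv:1605.03102.

\bibitem{gs} B.~Gustafsson and M.~Sakai, Properties of some balayage operators, with applications to quadrature domains and moving boundary problems, \emph{Nonlinear Anal.} 22 (1994), 1221--1245.

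\bibitem{ks} D.~Kinderlehrer and G.~Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.

\bibitem{lp} L.~Levine and Y.~Peres, Scaling limits for internal aggregation models with multiple sources, \emph{J. Anal. Math.} 111 (2010), 151--219.

\bibitem{meyer63} P.-A.~Meyer, Brelot's axiomatic theory of the Dirichlet problem and Hunt's theory, \emph{Ann. Inst. Fourier} 13 (1963), no.~2, 357--372.

\bibitem{meyer} P.-A.~Meyer, \emph{Probability and Potentials}, Blaisdell, 1966.

\bibitem{moko} G.~Mokobodzki, C\^ones de potentiels et noyaux subordonn\'es, in \emph{Potential Theory (C.I.M.E., Stresa, 1969)}, Cremonese, 1970.

\bibitem{nadeau} P.~Nadeau, Bilateral parking procedures, arXiv:2602.17210.

\bibitem{sakai} M.~Sakai, \emph{Quadrature Domains}, Lecture Notes in Mathematics 934, Springer, 1982.

\bibitem{sion} M.~Sion, On general minimax theorems, \emph{Pacific J. Math.} 8 (1958), 171--176.

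\end{thebibliography}
\end{document}
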